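\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\BB}{\mathbb B}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Free moment laws in several variables]{Free moment laws in several variables\\ via entropy and maximal correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Santambrogio obtained the moment measure theorem of Cordero-Erausquin and Klartag by minimizing an entropy plus a maximal correlation. The free version of this problem was solved by Bahr and Boschert in one variable. In several variables Jekel solved it after adding a quadratic penalization, and asked what happens without it. We solve the unpenalized problem in any number of variables, both for non-commutative laws and for types. A minimizer exists exactly when the target is centered and has linearly independent coordinates. It is bounded in operator norm and unique up to translation, and its conjugate variable is a conditional expectation of the target. The proof uses two dimension-free consequences of unitary invariance: a gain in the Brunn--Minkowski inequality, and an operator norm bound on convex sets of matrices.
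\end{abstract}
\maketitle

\section{Introduction}

This paper is about the counterpart of \emph{moment measures} in free probability. Classically, one associates with a convex function $u$ on $\R^d$, normalized by $\int e^{-u}=1$, the measure
$$\mu=(\nabla u)_\#\big(e^{-u}\dd x\big).$$
Cordero-Erausquin and Klartag \cite{CK} proved that essentially continuous functions $u$, taken up to translation, parametrize in this way the probability measures which have a finite first moment, are centered, and are not carried by a hyperplane. Santambrogio \cite{S} then showed that $\rho=e^{-u}$ can be found without looking for $u$. It minimizes
$$\int\rho\ln\rho\,\dd x+\sup\big\{\mathbb E[X\cdot Y]\;:\;X\sim\rho,\ Y\sim\mu\big\}.$$
The second term, the maximal correlation, confines $\rho$, and displacement convexity makes the minimizer unique.

Both terms make sense for $m$-tuples of non-commuting variables. The first becomes $-\chi$, where $\chi$ is Voiculescu's microstates entropy \cite{V1}, which we compute along a fixed ultrafilter. The second becomes the supremum $\T(x)$ of $\sum_j\tau(x_jy_j)$ over the couplings, in the sense of Biane and Voiculescu \cite{BV}, of $x$ with a given target $y$. This leads to the problem
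$$(P)\qquad \min\big\{\T(x)-\chi(x)\;:\;x=(x_1,\dots,x_m)\text{ self-adjoint and bounded}\big\}.$$

Bahr and Boschert \cite{BB} solved (P) for $m=1$ and targets with a finite second moment; see \cite{D} for applications to free Stein kernels. For $m\geq2$ they left the variational method aside. Using a fixed point argument modelled on \cite{GS}, they showed that Gibbs laws of small even perturbations of the quadratic potential are free moment laws. Jekel \cite{J1} took up (P) for $m\geq 2$, replacing laws with the finer model-theoretic notion of \emph{type}. He proved that there is a unique minimizer once a term $\frac t2\sum_j\tau(x_j^2)$ with $t>0$ is added, and raised the question of the case $t=0$. To our knowledge it has remained open.

We answer this question, and we solve (P) for laws by the same proof. The conditions on the target are the classical ones: \emph{(P) has a solution if and only if $y$ is centered and $y_1,\dots,y_m$ are linearly independent, and the solution $\bar x$ is then unique up to translation} (Theorem \ref{main}). In the case of laws, $y$ only needs a finite first moment and may generate an arbitrary tracial algebra. The moment equation reads
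\begin{equation}\label{momeq}
\xi(\bar x)=E\big[\,y\,\big|\,W^*(\bar x)\big]
\end{equation}
for a coupling with correlation $\T(\bar x)$, where the conjugate variable $\xi(\bar x)$ of \cite{V3} plays the role of $\nabla u$ (Theorem \ref{SD}). For types, $\bar x$ is also the limit of Jekel's penalized solutions, and a large $N$ limit of classical solutions on spaces of $N\times N$ matrices.

There are two obstacles to the direct method. As explained in \cite{J1}, $\T$ is only upper semicontinuous for the weak topology, while balls are not compact for the Wasserstein distance. Moreover, a minimizing sequence need not be bounded in operator norm. The penalization removes both obstacles by making the matrix models uniformly log-concave. At $t=0$ this is lost, since $\T$ is homogeneous of degree one.

Our main idea is that unitary invariance supplies what is missing. The Brenier map $S$ between two invariant sets of matrices commutes with conjugations, so its differential sends $i[h,z]$ to $i[h,S(z)]$. Unless $S(z)-z$ is close to a scalar, this keeps the differential away from the identity in about $N^2$ directions. The entropy is then \emph{uniformly} displacement convex, and bounded minimizing sequences are Cauchy. To make them bounded, we replace a set of microstates with its convex hull. This does not decrease the entropy or increase $\T$, and most points of an invariant convex set have operator norm comparable to their $L^2$ norm.

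Several ingredients come from elsewhere. The overall scheme is that of \cite{S}, and the use of Cauchy sequences in place of compactness is that of \cite{J1}. We follow McCann's transport proof of the Brunn--Minkowski inequality \cite{M} and keep its remainder, as is done in \cite{FMP,C}. Symmetries replace uniform convexity in the variance estimates of \cite{BC}, and Minkowski sums of microstates appear in \cite{SV}. Deriving a Schwinger--Dyson equation from optimality by a change of variables goes back to \cite{V1}; see also \cite{JLS}.

The conditional expectation in \eqref{momeq} cannot be removed in general (Remark \ref{connes}), and we do not characterize the targets for which it can. We also make no claim about the version of $\chi$ defined by a $\limsup$, nor about independence from the ultrafilter.

\medskip
\noindent{\bf Structure of the paper.} Section 2 recalls laws, types and free entropy, and proves the two estimates on invariant sets. Section 3 studies $\T$. Section 4 solves (P) and derives \eqref{momeq}. Section 5 shows that a Gibbs law solving the moment equation in the strong sense is the solution of (P). Section 6 relates (P) to the penalized and to the classical problems.

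\section{A few words on laws, types and free entropy}

A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state $\tau$. On the matrix algebra $\M_N$, $\tau$ is the normalized trace. A \emph{tuple} consists of $m$ self-adjoint elements, bounded unless otherwise stated. We write
$$\ip xy=\sum_j\tau(x_jy_j),\qquad |x|=\ip xx^{1/2},\qquad\|x\|=\max_j\|x_j\|,\qquad x^\circ=(x_j-\tau(x_j))_j,$$
and call $x$ \emph{centered} if $x=x^\circ$. The non-self-adjoint variables of \cite{J1} are covered by taking real and imaginary parts.

Fix a free ultrafilter $\U$ on $\mathbb N$, and let $\Q$ be the tracial ultraproduct of the $\M_N$. Limits in $N$ are taken along $\U$, and ``for most $N$'' means for all $N$ in some element of $\U$.

We treat two settings at once. In the \emph{setting of laws}, a formula is a continuous real function of finitely many traces of non-commutative polynomials. In the \emph{setting of types}, one may also take suprema and infima of some of the variables over operator norm balls, and iterate these operations. We write $x\sim x'$ if all formulas agree at $x$ and $x'$. The equivalence classes are the laws, respectively the types. We use the following standard facts (see \cite{FHS,J2}).
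\begin{itemize}
\item[(F1)] Formulas are invariant under unitary conjugation. On each ball $\{\|x\|\le R\}$ they are bounded and uniformly continuous for $|\cdot|$, uniformly in the algebra. Some sequence of formulas $(\varphi_j)$ is dense for uniform convergence on each such ball.
\item[(F2)] If $x=(x_N)$ is in $\Q$, then $\varphi(x)=\lim\varphi(x_N)$.
\item[(F3)] A sequence of tuples of $\Q$ (of any fixed length) which is bounded for $\|\cdot\|$ has a subsequence converging \emph{weakly} to a tuple of $\Q$, meaning that all formulas converge.
\item[(F4)] In the setting of types, if $x\sim x'$ and $y$ are in $\Q$, then $(x,y)\sim(x',y')$ for some $y'$ in $\Q$.
\end{itemize}
For tuples of $\Q$ we set
$$d(x,x')=\inf\{|z-z'|\;:\;z,z'\text{ in }\Q,\ z\sim x,\ z'\sim x'\}.$$
By (F1), $d(x,x')=0$ only if $x\sim x'$. By (F3) applied to pairs, $d$ is lower semicontinuous along bounded weakly convergent sequences. For types $d$ is the Wasserstein distance of \cite{J1}, and for laws it dominates that of \cite{BV}.

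Let $E_N$ be the Euclidean space of tuples of $\M_N$, with norm $|\cdot|$, and let $\BB_N(R)=\{z\in E_N:\|z\|<R\}$. Let $\lambda$ be the Lebesgue measure on $E_N$, normalized by $\int e^{-N^2|z|^2/2}\dd\lambda=1$. A subset of $E_N$ is \emph{invariant} if it is stable under simultaneous unitary conjugation. For Borel sets $A_N\subset E_N$ we put
$$v_N(A_N)=N^{-2}\ln\lambda(A_N),\qquad v(A)=\lim v_N(A_N).$$
A \emph{limit} of $(A_N)$ is a tuple $z=(z_N)$ of $\Q$ with $z_N\in A_N$ for most $N$. We often turn a bound valid for all limits into an asymptotic bound uniform on $A_N$, by choosing near-maximizers $z_N$. The microstate spaces of $x$ are
$$\Gamma^k_N(x,R)=\{z\in\BB_N(R)\;:\;|\varphi_j(z)-\varphi_j(x)|<1/k\text{ for }j\le k\},$$
and its entropy is $\chi(x)=\sup_R\chi_R(x)$, where $\chi_R(x)=\inf_kv(\Gamma^k(x,R))$. Up to an additive constant, this is the entropy of \cite{V1,V2} for laws and that of \cite{J1,J2} for types. A law with $\chi>-\infty$ is realized in $\Q$, so the unknown in (P) will be a tuple of $\Q$.

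The next facts are essentially known; we prove them in the form we need. Here $\partial_j$ is the free difference quotient, which sends a monomial $q$ to $\sum_{q=ax_jb}a\otimes b$.

\begin{proposition}\label{ent}
\begin{enumerate}
\item If $\|x\|<R$ and $\chi(x)>-\infty$, there are open invariant sets $A_N\subset\BB_N(R)$ with $v(A)\geq\chi(x)$, all of whose limits are equivalent to $x$.
\item If $A_N\subset\BB_N(R)$ are Borel sets with $v(A)>-\infty$, some limit $z$ of $(A_N)$ has $\chi(z)\geq v(A)$.
\item $\chi$ is upper semicontinuous along bounded weakly convergent sequences, and $\chi(x)\le\frac m2\ln(e|x|^2/m)$. Some tuple with $\|x\|\le3$ has $\chi(x)\geq0$.
\item For $L\in GL_m(\R)$ and $a\in\R^m$ we have $\chi(Lx+a)=\chi(x)+\ln|\det L|$.
\item Let $p$ be a tuple of self-adjoint polynomials and $\ell_x(p)=\sum_j\tau\otimes\tau(\partial_jp_j(x))$. Then $\chi(x+sp(x))\geq\chi(x)+s\ell_x(p)-O(s^2)$ as $s\to0$.
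\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1) and (2) with $\chi_R$ in place of $\chi$. For (1), the set of $N\geq k$ with $v_N(\Gamma_N^k(x,R))\geq\chi_R(x)-1/k$ belongs to $\U$. Let $k(N)$ be the largest $k$ for which $N$ lies in this set. Then $\lim k(N)=\infty$, and $A_N=\Gamma_N^{k(N)}(x,R)$ works.

For (2), cover the range of $(\varphi_1,\dots,\varphi_k)$ on $\BB_N(R)$ by $c_k$ cubes of side $1/k$, with $c_k$ independent of $N$. Take $k=k(N)\to\infty$ so slowly that $\ln c_k=o(N^2)$. Let $A_N'$ be the largest of the corresponding pieces of $A_N$, and pick $z_N\in A'_N$. Each microstate space of $z$ contains $A_N'$ for most $N$, so $\chi_R(z)\geq v(A')=v(A)$.

Next, $\chi_R(x)$ does not depend on $R>\|x\|$. Let $\|x\|<r<R<R'$, and let $A_N$ be as above for $\chi_{R'}(x)>-\infty$. Take a smooth $f:\R\to(-R,R)$ with $f'>0$ which is the identity on $[-r,r]$. The map $z\mapsto(f(z_j))_j$ is injective. Its Jacobian is the product, over $j$ and over pairs of eigenvalues of $z_j$, of the divided differences of $f$. These are bounded below on $A_N$, and all but $o(N^2)$ of them equal $1$. So the images of the $A_N$ lie in $\BB_N(R)$, have the same limits as the $A_N$, and have $v$ at least $v(A)$. Hence $\chi_R(x)\geq\chi_{R'}(x)$, which completes (1) and (2).

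If $x^n\to x$ weakly, then $\Gamma_N^{2k}(x^n,R)\subset\Gamma_N^k(x,R)$ for large $n$, which gives the semicontinuity. The upper bound follows from (1) and
$$\lambda(\{|z|\le r\})\le e^{mN^2/2}\int e^{-mN^2|z|^2/2r^2}\dd\lambda=(er^2/m)^{mN^2/2}.$$
The norm of a GUE matrix tends to $2$, so $v(\BB(3))\geq0$, and (2) gives the last claim in (3).

For (4) and (5), apply the change of variables to the sets given by (1), and use (2). In (4) this gives one inequality, and the inverse map gives the other. In (5), the differential $Dp$ is bounded on $\BB_N(R)$ by some $\Lambda$ independent of $N$. For $|s|\Lambda\le1/2$ the map $z\mapsto z+sp(z)$ is thus injective there, and
$$N^{-2}\ln\det(I+sDp(z))\geq sN^{-2}\,\mathrm{Tr}\,Dp(z)-m\Lambda^2s^2=s\ell_z(p)-m\Lambda^2s^2.\qedhere$$
\end{proof}

We now come to the two estimates on invariant sets.

\begin{lemma}\label{BM}
Let $A,B\subset\BB_N(R)$ be nonempty, open and invariant, and let $\delta=\inf\{|z^\circ-w^\circ|:z\in A,\ w\in B\}$. For $0<s<1$,
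$$v_N\big((1-s)A+sB\big)\geq(1-s)v_N(A)+s\,v_N(B)+\frac{s(1-s)}{16mR^2}\,\delta^2 .$$
\end{lemma}

\begin{proof}
Let $S=\nabla\theta$ be the Brenier map between the uniform probabilities on $A$ and $B$, with $\theta$ convex and finite on $E_N$. By uniqueness of $S$, averaging $\theta$ over the unitary group does not change its gradient a.e.\ on $A$. So we may assume that $\theta$ is invariant.

We use the following facts from \cite{M} (see also \cite[Chapter 4]{Vi}). At a.e.\ $z\in A$ we have $S(z)\in B$, and $\theta$ has an Alexandrov Hessian $H>0$ with $\det H=\lambda(B)/\lambda(A)$. The image of the uniform probability on $A$ under $(1-s)\mathrm{id}+sS$ is absolutely continuous, and its density at the image of $z$ is $1/\big(\lambda(A)\det((1-s)I+sH)\big)$.

For $\alpha>0$, the second derivative of $s\mapsto\ln(1-s+s\alpha)$ on $[0,1]$ is at most $-\big(\frac{\alpha-1}{\alpha+1}\big)^2$. Summing over the eigenvalues of $H$, and setting $G=(H-I)(H+I)^{-1}$, we get
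\begin{equation}\label{jac}
\ln\det((1-s)I+sH)\geq s\ln\det H+\tfrac12s(1-s)\|G\|_{HS}^2 .
\end{equation}

For $w\in E_N$, let $\ad_w$ be the map $h\mapsto(i[h,w_j])_j$ from the self-adjoint matrices, with norm $\tau(h^2)^{1/2}$, to $E_N$. The singular values of $h\mapsto i[h,w_j]$ are the moduli of the $N^2$ differences of eigenvalues of $w_j$. Therefore
$$\|\ad_w\|_{op}^2\le4m\|w\|^2,\qquad\|\ad_w\|_{HS}^2=2N^2|w^\circ|^2.$$
Since $\theta$ is invariant, it is differentiable on the whole orbit of $z$, and $S(e^{irh}ze^{-irh})=e^{irh}S(z)e^{-irh}$. Differentiating at $r=0$ gives $H\ad_z=\ad_{S(z)}$, hence
$$G\,\ad_{S(z)+z}=\ad_{S(z)-z}.$$
Taking Hilbert--Schmidt norms, we find $16mR^2\|G\|_{HS}^2\geq2N^2\delta^2$.

By \eqref{jac}, the image measure has density at most
$$\lambda(A)^{-(1-s)}\lambda(B)^{-s}\exp\Big(-\frac{s(1-s)N^2\delta^2}{16mR^2}\Big).$$
It is a probability concentrated on $(1-s)A+sB$, and the claim follows.
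\end{proof}

\begin{lemma}\label{op}
Let $N\geq2$, let $K\subset E_N$ be nonempty, bounded, open, convex and invariant, and let $\sigma^2$ be the mean of $|z^\circ|^2$ on $K$. The proportion of $K$ on which $\|z^\circ\|>480\sigma$ is at most $2m\,9^{2N}e^{-20(N-1)}$, which tends to $0$.
\end{lemma}

\begin{proof}
Let $Z$ be one coordinate of a uniform random point of $K$. Fix a unit vector $e\in\mathbb C^N$, and let $W_e$ be the projection of $Ze$ onto $e^\perp\simeq\R^n$, where $n=2N-2$. By Pr\'ekopa's theorem, $W_e$ has a log-concave density. This density is invariant under the unitaries fixing $e$, so it has the form $f(|w|)$ with $f$ log-concave and nonincreasing. The matrix $\mathbb E(Z^\circ)^2$ is a scalar, so $\mathbb E|W_e|^2\le\mathbb E|Z^\circ e|^2\le\sigma^2$.

Let $\omega_n$ be the volume of the unit ball. Markov's inequality gives $f(0)\omega_n(2\sigma)^n\geq3/4$, and monotonicity gives $f(6\sigma)\omega_n(6\sigma)^n\le1$. Thus $f(6\sigma)\le2^{-n}f(0)$, and log-concavity yields $f(6\sigma r)\le f(6\sigma)2^{-n(r-1)}$ for $r\geq1$. Since $r2^{1-r}\le e^{-r/2}$ for $r\geq20$,
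$$\mathbb P(|W_e|>120\sigma)\le\int_{20}^\infty n\,(r2^{1-r})^n\,\dd r\le2e^{-20(N-1)}.$$

Let $J$ be the convex hull of the spectrum of $Z$, and let $\osc Z$ be its length. We have $|W_e|=\min_{c\in J}|(Z-c)e|$, so $e\mapsto|W_e|$ is Lipschitz with constant $\osc Z$. It takes the value $\frac12\osc Z$ at the normalized sum of two orthonormal eigenvectors for the extreme eigenvalues. Hence it is at least $\frac14\osc Z$ at some point of any $\frac14$-net of the sphere. There is such a net with at most $9^{2N}$ points, and $\|Z^\circ\|\le\osc Z$. A union bound concludes the proof.
\end{proof}

Call a real function $\Phi$ on the tuples of $\Q$ \emph{admissible} if it is convex, constant on equivalence classes, and uniformly continuous for $|\cdot|$ on each operator norm ball. In the limit, the two lemmas give two ways of building competitors.

\begin{proposition}\label{comp}
\begin{enumerate}
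\item Let $x_{(0)},x_{(1)}$ have finite entropy and operator norm less than $R$, and let $0<s<1$. There are $z_{(0)}\sim x_{(0)}$ and $z_{(1)}\sim x_{(1)}$ in $\Q$ with
$$\chi\big((1-s)z_{(0)}+sz_{(1)}\big)\geq(1-s)\chi(x_{(0)})+s\chi(x_{(1)})+\frac{s(1-s)}{16mR^2}\,d\big(x_{(0)}^\circ,x_{(1)}^\circ\big)^2.$$
\item Let $x$ be centered with finite entropy. There is a centered $x'$ such that $\chi(x')\geq\chi(x)$, $\|x'\|\le960|x'|$, and $\Phi(x')\le\Phi(x)$ for every admissible $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $A_N$ and $B_N$ be given by Proposition \ref{ent}(1) for $x_{(0)}$ and $x_{(1)}$. The corresponding numbers $\delta_N$ of Lemma \ref{BM} satisfy $\lim\delta_N\geq d(x_{(0)}^\circ,x_{(1)}^\circ)$. Apply that lemma, and then Proposition \ref{ent}(2) to the sets $(1-s)A_N+sB_N$. Every limit of these sets has the required form.

For (2), let $A_N\subset\BB_N(R)$ be given by Proposition \ref{ent}(1), and let $K_N$ be the convex hull of $A_N$. The suprema of $|z|$ and of $|\tau(z_j)|$ are the same on $K_N$ as on $A_N$, so they tend to $|x|$ and to $0$. By Lemma \ref{op}, for most $N$ at least half of $K_N$ satisfies $\|z^\circ\|\le480\sup_{K_N}|\cdot|$. Proposition \ref{ent}(2), applied to these subsets, gives a centered limit $x^1$ of $(K_N)$ with
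$$\chi(x^1)\geq\chi(x),\qquad\|x^1\|\le480|x|.$$

To compare the values of $\Phi$ we use Maurey's argument \cite{P}. A point $z\in K_N$ is the expectation of a random point of $A_N$. The average of $k$ independent copies of this random point has mean square distance at most $mR^2/k$ from $z$. Hence, for each $k$, the tuple $x^1$ is within $R\sqrt{m/k}$ of an average of $k$ tuples equivalent to $x$. Convexity and continuity give $\Phi(x^1)\le\Phi(x)$.

Repeating the construction, we obtain $x^1,x^2,\dots$ with entropy at least $\chi(x)$. By Proposition \ref{ent}(3), the norms $|x^k|$ stay away from $0$. So $|x^{k+1}|\geq|x^k|/2$ for some $k$, and $x'=x^{k+1}$ works.
\end{proof}

\section{The maximal correlation with a non-commutative target}

In the setting of laws, a \emph{target} is a self-adjoint tuple $y$ in $L^1(\B)$, where $\B$ is any tracial algebra. A \emph{copy} of $y$ is its image under a trace-preserving embedding of $\B$ into a tracial algebra containing $\Q$. In the setting of types, a target is a tuple $y$ of $\Q$, we put $\B=W^*(y)$, and a copy is any $y'\sim y$ in $\Q$. In both cases unitary conjugates of copies are copies. We define
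$$\T(x)=\sup\{\ip x{y'}\;:\;y'\text{ a copy of }y\},\qquad\|y\|_1=\sum_j\tau(|y_j|).$$

\begin{proposition}\label{Tprop}
The functional $\T$ is admissible. It satisfies $|\T(x)|\le\|y\|_1\|x\|$ and $\T(x+a)=\T(x)+\sum_ja_j\tau(y_j)$ for $a\in\R^m$.
\end{proposition}

\begin{proof}
The two formulas are immediate, and $\T$ is convex as a supremum of linear functions. For types, it is constant on classes by (F4). For laws, any tracial algebra containing $W^*(x)$ and $\B$ can be amalgamated with $\Q$ over $W^*(x)$. So $\T(x)$ is the supremum of $\ip xy$ over all such algebras, and depends only on the law of $x$.

Finally, given $\ve>0$, write $y=b+(y-b)$ with $b$ bounded and $\|y-b\|_1\le\ve$. On the ball of radius $R$ we get $|\T(x)-\T(x')|\le|b|\,|x-x'|+2R\ve$.
\end{proof}

The proof also shows that $\T$ is the maximal correlation of \cite{GJNS} for bounded laws, and that of \cite{J1} for types.

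We call $y$ \emph{non-degenerate} if $1,y_1,\dots,y_m$ are linearly independent. The linear map $b\mapsto(\tau(b),\tau(by_1),\dots,\tau(by_m))$ from the self-adjoint part of $\B$ to $\R^{m+1}$ is then onto. So there is a centered tuple $b$ of $\B$ with $\tau(b_jy_k)=\delta_{jk}$. We fix one and set $\beta=2\sum_j\|b_j\|$. The next estimate replaces \cite[Proposition 3.2]{S}.

\begin{proposition}\label{coer}
If $y$ is centered and non-degenerate, every centered $x\neq0$ satisfies
$$\T(x)\geq\frac{|x|^4}{2\beta^2\|y\|_1\|x\|^3}.$$
In the setting of types, $\ip x{uyu^*}$ is at least the right-hand side for some unitary $u\in\Q$.
\end{proposition}

\begin{proof}
We may replace $y$ with a copy for which $\B$ is free from $x$. For laws we take the free product. For types we conjugate $y$ by a suitable unitary of $\Q$, which exists by the asymptotic freeness of Haar unitary matrices \cite{V2}. Set
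$$h=i\sum_j[b_j,x_j],\qquad f(s)=\ip x{e^{ish}ye^{-ish}}.$$
Then $h$ is self-adjoint, $\|h\|\le\beta\|x\|$, and $f(0)=0$. All the variables are centered, so freeness gives
$$\tau\big([b_j,x_j][y_k,x_k]\big)=-2\tau(b_jy_k)\tau(x_jx_k).$$
For unbounded $y_k$ this follows by approximation in $L^1$. Hence
$$f'(0)=i\sum_k\tau\big(h[y_k,x_k]\big)=2|x|^2,\qquad|f''|\le4\|h\|^2\|x\|\,\|y\|_1\le4\beta^2\|y\|_1\|x\|^3.$$
Thus $f(s)\geq2|x|^2s-2\beta^2\|y\|_1\|x\|^3s^2$, and it remains to optimize over $s$.
\end{proof}

\section{A variational principle for free moment laws}

We write $F=\T-\chi$, so that (P) is the minimization of $F$ over the tuples of $\Q$. Both theorems of this section hold in both settings.

\begin{theorem}\label{main}
If $y$ is not centered, or is degenerate, then $\inf F=-\infty$ and (P) has no solution.

If $y$ is centered and non-degenerate, then (P) has a solution, unique up to equivalence and to the addition of scalars. The centered solution $\bar x$ satisfies $\|\bar x\|<R_0$, where $R_0$ depends only on $m$, $\beta$ and $\|y\|_1$. If $R\geq R_0$, every centered $x$ with $\|x\|<R$ satisfies
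\begin{equation}\label{growth}
F(x)\geq F(\bar x)+\frac{d(x,\bar x)^2}{16mR^2}.
\end{equation}
\end{theorem}

\begin{proof}
Note that $F$ never takes the value $-\infty$. Fix $x_0$ with $\|x_0\|\le3$ and $\chi(x_0)\geq0$. If $y$ is not centered, $a\mapsto F(x_0+a)$ is affine and not constant. If $y$ is centered and $\sum a_jy_j=0$ for a unit vector $a\in\R^m$, let $L_s=I+s\,a\otimes a$ with $s>0$. Then $L_s$ fixes every copy of $y$, so $F(L_sx_0)=F(x_0)-\ln(1+s)$. In both cases $\inf F=-\infty$.

Now let $y$ be centered and non-degenerate. With Section 6 in mind, we treat at once the functionals $F_t=\Phi_t-\chi$, where $\Phi_t=\T+\frac t2|\cdot|^2$ and $0\le t\le1$. Each $\Phi_t$ is admissible. Since $F_t(x^\circ)\le F_t(x)$, with equality if $t=0$, we restrict to centered tuples. We have $\inf F_t\le F_t(x_0)\le C_0:=3\|y\|_1+9m/2$.

We first look for a bounded minimizing sequence. Let $x$ be centered with $F_t(x)\le C_0+1$, and let $x'$ be given by Proposition \ref{comp}(2). Then $F_t(x')\le F_t(x)$. Since $\|x'\|\le960|x'|$, Propositions \ref{coer} and \ref{ent}(3) give
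$$F_t(x')\geq c\|x'\|-m\ln\|x'\|-\frac m2,\qquad c=\frac{960^{-4}}{2\beta^2\|y\|_1}.$$
It follows that $\inf F_t$ is finite. It also follows that $\|x'\|\le R_0-1$, for some $R_0$ depending only on $m$, $\beta$ and $\|y\|_1$. So there is a centered minimizing sequence $x^k$ with $\|x^k\|\le R_0-1$. Put $\ve_k=F_t(x^k)-\inf F_t$.

Next we use displacement convexity. Let $x,x'$ be centered, with finite entropy and operator norm less than $R$. Since $\Phi_t$ is convex and constant on classes, Proposition \ref{comp}(1) gives
\begin{equation}\label{conv}
\inf F_t\le(1-s)F_t(x)+sF_t(x')-\frac{s(1-s)}{16mR^2}\,d(x,x')^2 .
\end{equation}
With $s=1/2$ we obtain $d(x^k,x^j)^2\le32mR_0^2(\ve_k+\ve_j)$. By (F3), we may assume that $x^k$ converges weakly to a tuple $\bar x$, which is centered and has $\|\bar x\|\le R_0-1$. Letting $j\to\infty$ gives
$$d(x^k,\bar x)^2\le32mR_0^2\,\ve_k.$$
As $\Phi_t$ is admissible, this implies $\Phi_t(x^k)\to\Phi_t(\bar x)$. Moreover $\chi(\bar x)\geq\limsup\chi(x^k)$. Hence $\bar x$ minimizes $F_t$.

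Finally, apply \eqref{conv} to $\bar x$ and a centered $x$ of finite entropy, divide by $s$, and let $s\to0$. This gives \eqref{growth} for $F_t$; for $\chi(x)=-\infty$ there is nothing to prove. In particular any centered minimizer is equivalent to $\bar x$.
\end{proof}

It remains to see in which sense $y$ is the moment law of the solution. Recall from \cite{V3} that a tuple $\xi$ in $L^1(W^*(x))$ is the \emph{conjugate variable} of $x$ if $\tau(\xi_jq(x))=\tau\otimes\tau(\partial_jq(x))$ for all $j$ and all polynomials $q$.

\begin{theorem}\label{SD}
Let $y$ be centered and non-degenerate. There is a tracial algebra containing $W^*(\bar x)$ and $\B$ in which $\ip{\bar x}y=\T(\bar x)=m$ and $E[\,y\,|\,W^*(\bar x)]$ is the conjugate variable of $\bar x$. In the setting of laws, $(\bar x,y)$ is thus an optimal coupling.
\end{theorem}

\begin{proof}
Let $\Pi$ be the set of tracial states on the full unital free product $C^*(\bar x)*\B$ which restrict to the given traces. It is convex and weak-$*$ compact. By the GNS construction, each $\gamma\in\Pi$ gives a tracial algebra containing $W^*(\bar x)$ and $\B$. For a tuple $p$ of self-adjoint polynomials, let $I_p(\gamma)$ be the value of $\ip{p(\bar x)}y$ in this algebra. The function $I_p$ is affine. It is also continuous, since approximating $y$ in $L^1$ by bounded tuples approximates $I_p$ uniformly. So the set
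$$\Pi_0=\{\gamma\in\Pi\;:\;I_{\mathrm{id}}(\gamma)=\T(\bar x)\}$$
is convex and compact.

Fix $p$. For small $s>0$, choose a copy $y^s$ with $\ip{\bar x+sp(\bar x)}{y^s}\geq\T(\bar x+sp(\bar x))-s^2$. By Proposition \ref{ent}(5) and the optimality of $\bar x$,
$$s\,\ell_{\bar x}(p)-O(s^2)\le\T(\bar x+sp(\bar x))-\T(\bar x)\le\big(\ip{\bar x}{y^s}-\T(\bar x)\big)+s\ip{p(\bar x)}{y^s}+s^2.$$
The term in parentheses is nonpositive, and $\ip{p(\bar x)}{y^s}$ is bounded. Hence $\ip{\bar x}{y^s}\to\T(\bar x)$ and $\ip{p(\bar x)}{y^s}\geq\ell_{\bar x}(p)-O(s)$. Any cluster point $\gamma$ of the corresponding states therefore lies in $\Pi_0$ and satisfies $I_p(\gamma)\geq\ell_{\bar x}(p)$.

Both sides of this inequality are linear in $p$. Given $p^1,\dots,p^k$, the compact convex set $\{(I_{p^l}(\gamma))_l:\gamma\in\Pi_0\}\subset\R^k$ thus cannot be separated from the point $(\ell_{\bar x}(p^l))_l$, and so contains it. By compactness, a single $\gamma\in\Pi_0$ satisfies $I_p(\gamma)=\ell_{\bar x}(p)$ for all $p$. By linearity, this is the relation defining the conjugate variable. The choice $p=\mathrm{id}$ gives $\T(\bar x)=m$.
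\end{proof}

\begin{remark}\label{connes}
By \cite{JNVWY}, some finitely generated tracial algebra does not embed into $\Q$. In the setting of laws, let $y$ be a centered, linearly independent system of generators of such an algebra. Both theorems apply, but $W^*(\bar x)\subset\Q$ contains no tuple with the law of $y$. So the conditional expectation cannot be dropped from \eqref{momeq}. A different obstruction of this kind, for types, is described in \cite{J1}.
\end{remark}

\section{Sufficient conditions for optimality}

In \cite{BB}, a free moment law is the law of $\nabla U(x)$, where $x$ has the Gibbs law of $U$. We show that when $U$ is convex and differentiable, $x$ is the solution found above. As in \cite[Section 5]{S}, the point is that displacement convexity turns a first order condition into minimality.

We work in the setting of laws. Let $U$ be a real function of the law, defined on tuples of operator norm less than $R$. Let $x$ be such a tuple, and let $y$ be a self-adjoint tuple in $L^2(W^*(x))$. We write $y=\nabla U(x)$ if there is a nondecreasing function $\omega$, with $\omega(0^+)=0$, such that
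\begin{equation}\label{grad}
0\le U(x')-U(x)-\ip y{x'-x}\le\omega(|x'-x|)\,|x'-x|
\end{equation}
for all $x'$ with $\|x'\|<R$ in all tracial algebras containing $W^*(x)$. For instance, if $U$ is the trace of a self-adjoint polynomial and is convex on this ball in every tracial algebra, then \eqref{grad} holds with $y$ its cyclic gradient.

\begin{proposition}
Suppose that $x$ minimizes $U-\chi$ among the tuples of $\Q$ of operator norm less than $R$, and that $y=\nabla U(x)$. Then $x$ solves (P) for the target $y$. In particular, the law of $y$ determines the law of $x$ up to translation.
\end{proposition}

\begin{proof}
By Proposition \ref{ent}(3) and (4), $\chi(x)$ is finite. Take $\B=W^*(x)$. Every copy $y'$ of $y$ comes with a tuple $x'\sim x$, and \eqref{grad} holds at $(x',y')$. Its first inequality, tested on $x$, gives $\ip x{y'}\le\ip{x'}{y'}=\ip xy$. Hence $\T(x)=\ip xy$.

Let $w$ have finite entropy. For $s\in(0,1)$, Proposition \ref{comp}(1) gives $z_{(0)}\sim x$ and $z_{(1)}\sim w$ such that $z=(1-s)z_{(0)}+sz_{(1)}$ satisfies $\chi(z)\geq\chi(x)+s(\chi(w)-\chi(x))$. We have $|z-z_{(0)}|\le s(|x|+|w|)$, and $\|z\|<R$ for small $s$. Let $y'$ be the copy of $y$ attached to $z_{(0)}$. By the minimality of $x$ and \eqref{grad},
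$$s\big(\chi(w)-\chi(x)\big)\le U(z)-U(z_{(0)})\le s\ip{y'}{z_{(1)}-z_{(0)}}+o(s)\le s\big(\T(w)-\T(x)\big)+o(s).$$
Dividing by $s$ and letting $s\to0$ gives $F(x)\le F(w)$. The last claim follows from Theorem \ref{main}.
\end{proof}

\section{From this variational problem to those of \cite{J1} and \cite{S}}

In this section we work in the setting of types, with $y$ centered and non-degenerate. For $0<t\le1$, the quasi-moment type of \cite{J1} is the type of the minimizer $x^t$ of $F+\frac t2|\cdot|^2$.

\begin{proposition}
We have $d(x^t,\bar x)\le16m^{3/2}R_0^3\,t$.
\end{proposition}

\begin{proof}
The proof of Theorem \ref{main} shows that $x^t$ is centered and $\|x^t\|<R_0$. By \eqref{growth} and the minimality of $x^t$,
$$\frac{d(x^t,\bar x)^2}{16mR_0^2}\le F(x^t)-F(\bar x)\le\frac t2\big(|\bar x|^2-|x^t|^2\big)\le t\sqrt m\,R_0\,d(x^t,\bar x).\qedhere$$
\end{proof}

The solution is also a limit of classical solutions. Let $E_N^\circ$ be the space of centered tuples of $\M_N$.

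\begin{proposition}
There are probability measures $\mu_N,\rho_N$ on $E_N^\circ$, defined for most $N$, with the following properties.
\begin{enumerate}
\item The supports of the $\mu_N$ are uniformly bounded in operator norm, and all their limits have the type of $y$.
\item $\rho_N$ is the centered minimizer of the classical functional
$$N^{-2}\int\rho\ln\rho\,\dd z+\sup\{\mathbb E\ip ZY\;:\;Z\sim\rho,\ Y\sim\mu_N\}.$$
\item For every formula $\varphi$ and every $\eta>0$, $\lim\rho_N(\{|\varphi-\varphi(\bar x)|>\eta\})=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $y=(y_N)$ with $y_N$ centered and $\|y_N\|\le L:=\|y\|+1$. Define
$$Y_N^k=\{w\in E_N^\circ\;:\;\|w\|\le L,\ |\varphi_j(w)-\varphi_j(y_N)|\le1/k\text{ for }j\le k\}.$$
This set is compact and invariant, and it contains $y_N$. Let $h_N^k(z)=\max_{w\in Y_N^k}\ip zw$, so that $h_N^k(z)=h_N^k(z^\circ)$, and let
$$K_N^k=\{z\in E_N\;:\;h_N^k(z)<m,\ |\tau(z_j)|<1\text{ for all }j\}.$$

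We first bound these open invariant convex sets; here $k$ may depend on $N$. For centered $z\neq0$, the function $u\mapsto\ip z{uy_Nu^*}$ has Haar mean $0$. By Schur orthogonality its mean square is $(N^2-1)^{-1}\sum_{i,j}\tau(z_iz_j)\tau(y_{N,i}y_{N,j})$. This is positive as soon as the coordinates of $y_N$ are linearly independent, which holds for most $N$. So $h_N^k(z)>0$, and $K_N^k$ is bounded.

Let $\sigma_N^2$ be the mean of $|z^\circ|^2$ on $K_N^k$. By Borell's lemma \cite{Bo}, the mean of $|z^\circ|^4$ is at most a universal multiple of $\sigma_N^4$. By the Paley--Zygmund inequality, $|z^\circ|\geq\sigma_N/2$ on a fixed proportion of $K_N^k$. By Lemma \ref{op}, some such point $z_N$ also has $\|z_N^\circ\|\le480\sigma_N$. The last statement of Proposition \ref{coer}, applied to $(z_N^\circ/\sigma_N)$, bounds $\lim h_N^k(z_N)/\sigma_N$ from below by a positive constant. Hence $\lim\sigma_N<\infty$. By Lemma \ref{op} again, for some $R>R_0$ the proportion of $K_N^k$ lying in $\BB_N(R)$ tends to $1$.

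Now fix $k$. Every copy of $y$ is a limit of $(Y_N^k)$, so every limit $z$ of $(K_N^k)$ satisfies $\T(z)\le m=\T(\bar x)$. By optimality, $\chi(z)\le\chi(\bar x)$. Proposition \ref{ent}(2) then gives $v(K^k)\le\chi(\bar x)$. As in the proof of Proposition \ref{ent}(1), we choose $k(N)$ with $\lim k(N)=\infty$ such that $K_N=K_N^{k(N)}$ still satisfies
$$v(K)\le\chi(\bar x).$$
Define $Y_N$ and $h_N$ with the same $k(N)$. All limits of $(Y_N)$ are copies of $y$.

Let $A_N\subset\BB_N(R)$ be given by Proposition \ref{ent}(1) for $\bar x$. Then $\lim\sup_{z\in A_N}h_N(z)\le\T(\bar x)=m$, where the supremum is taken for each $N$. So for each $\ve>0$ we have $A_N\subset(1+\ve)K_N$ for most $N$. In particular $v(K)=\chi(\bar x)$.

Given $\varphi$ and $\eta>0$, consider the open invariant sets
$$B_N=\{z\in K_N\cap\BB_N(R)\;:\;|\varphi(z^\circ)-\varphi(\bar x)|>\eta\}.$$
Suppose that $\lim\lambda(B_N)/\lambda(K_N)>0$, so that $v(B)=\chi(\bar x)$. By (F1), the numbers $\delta_N$ of Lemma \ref{BM} for $A_N$ and $B_N$ have a limit $\delta>0$. Since $\frac12(A_N+B_N)\subset(1+\ve)K_N$, that lemma gives
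$$\chi(\bar x)+m\ln(1+\ve)\geq\chi(\bar x)+\frac{\delta^2}{64mR^2},$$
which is false for small $\ve$. Thus, if $Z_N$ is uniform on $K_N$, then $\varphi(Z_N^\circ)\to\varphi(\bar x)$ in probability.

Finally, let $\rho_N$ be the probability on $E_N^\circ$ with density proportional to $e^{-N^2h_N}$, and let $\mu_N=(\nabla h_N)_\#\rho_N$. The measure $\mu_N$ is carried by $Y_N$, which gives (1). The measure $\rho_N$ is centered by invariance. By \cite[Theorem 4.1 and Proposition 5.1]{S}, the density $e^{-u}$ of a finite convex function $u$ is, up to translation, the only minimizer of the entropy plus the maximal correlation with its own moment measure. Applied to $u=N^2h_N+\text{const}$, this gives (2).

To prove (3), note that $\rho_N$ is the law of $g_NZ_N^\circ/(mN^2)$, where $g_N$ is an independent Gamma variable of parameter $\dim E_N^\circ+1$. Since $g_N/(mN^2)\to1$ in probability, (F1) concludes the proof.
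\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} J. Bahr, N. Boschert, Free moment measures and laws, arXiv:2107.11953.
\bibitem{BC} F. Barthe, D. Cordero-Erausquin, Invariances in variance estimates, \emph{Proc. Lond. Math. Soc.} 106 (2013).
\bibitem{BV} P. Biane, D. Voiculescu, A free probability analogue of the Wasserstein metric on the trace-state space, \emph{Geom. Funct. Anal.} 11 (2001).
\bibitem{Bo} C. Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} 12 (1974).
\bibitem{C} D. Cordero-Erausquin, Transport inequalities for log-concave measures, quantitative forms, and applications, \emph{Canad. J. Math.} 69 (2017).
\bibitem{CK} D. Cordero-Erausquin, B. Klartag, Moment measures, \emph{J. Funct. Anal.} 268 (2015).
\bibitem{D} C.-P. Diez, Free Stein kernel and moments maps, arXiv:2410.02470.
\bibitem{FHS} I. Farah, B. Hart, D. Sherman, Model theory of operator algebras II: model theory, \emph{Israel J. Math.} 201 (2014).
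\bibitem{FMP} A. Figalli, F. Maggi, A. Pratelli, A refined Brunn--Minkowski inequality for convex sets, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{GJNS} W. Gangbo, D. Jekel, K. Nam, D. Shlyakhtenko, Duality for optimal couplings in free probability, \emph{Comm. Math. Phys.} 396 (2022).
\bibitem{GS} A. Guionnet, D. Shlyakhtenko, Free monotone transport, \emph{Invent. Math.} 197 (2014).
\bibitem{J1} D. Jekel, Information geometry for types in the large-$n$ limit of random matrices, arXiv:2501.00703.
\bibitem{J2} D. Jekel, Free probability and model theory of tracial $\mathrm W^*$-algebras, in \emph{Model Theory of Operator Algebras}, De Gruyter, 2023.
\bibitem{JLS} D. Jekel, W. Li, D. Shlyakhtenko, Tracial smooth functions of non-commuting variables and the free Wasserstein manifold, \emph{Dissertationes Math.} 580 (2022).
\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen, $\mathrm{MIP}^*=\mathrm{RE}$, arXiv:2001.04383.
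\bibitem{M} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).
\bibitem{P} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, \emph{S\'eminaire d'analyse fonctionnelle}, \'Ecole Polytechnique, 1980--81.
\bibitem{S} F. Santambrogio, Dealing with moment measures via entropy and optimal transport, \emph{J. Funct. Anal.} 271 (2016).
\bibitem{SV} S. Szarek, D. Voiculescu, Volumes of restricted Minkowski sums and the free analogue of the entropy power inequality, \emph{Comm. Math. Phys.} 178 (1996).
\bibitem{Vi} C. Villani, \emph{Topics in Optimal Transportation}, AMS, 2003.
\bibitem{V1} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory II, \emph{Invent. Math.} 118 (1994).
\bibitem{V2} D. Voiculescu, A strengthened asymptotic freeness result for random matrices with applications to free entropy, \emph{Int. Math. Res. Not.} (1998).
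\bibitem{V3} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory V, \emph{Invent. Math.} 132 (1998).
\end{thebibliography}
\end{document}
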